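\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\cal F}}
\title{A short proof of concentration under a moment condition\\
in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In first passage percolation on $\Z^d$, Zhang bounded the $2m$-th central
moment of the passage time over distance $n$ by $n^m$ times a power of
$\log n$. He assumed that the weights have $2m$ moments and that the edges of
weight zero are subcritical. Chatterjee and Dey removed the logarithm. Both
proofs rest on estimates for subcritical percolation. We give a short proof
that uses no percolation theory, by applying Taylor's formula along the growth
of the ball around the origin. It loses no logarithm, allows any atom at zero,
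and works on any locally finite graph. The same inequality yields Zhang's
theorems on box-to-box passage times and on the convergence rate, under a
first moment only.
\end{abstract}

\section{The model and the results.}

Let $d\ge2$, and give the nearest-neighbor edges $e$ of $\Z^d$ independent
non-negative weights $t(e)$ with a common distribution $F$. The passage time of
a path is the sum of its weights. For vertex sets $U$ and $V$, let $T(U,V)$ be
the infimum of the passage times of the paths from $U$ to $V$. A path that
attains it is called \emph{optimal}. A point of ${\bf R}^d$ stands for a
nearest vertex. Put $a_{0,n}=T({\bf 0},n{\bf e}_1)$, where
${\bf e}_1=(1,0,\dots,0)$. If $\E t(e)<\infty$, subadditivity gives the time
constant
\begin{equation}\label{mu}
\mu_F=\lim_{n\to\infty}\frac{\E a_{0,n}}n=\inf_{n\ge1}\frac{\E a_{0,n}}n .
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $|x|_1$ and
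$|x|_\infty$ for the norms of a vector, and $I$ for an indicator. The value of
the constant $C$ may change from line to line.

The classical fluctuation bounds assume that $F(0)$ is less than $p_c$, the
critical probability of bond percolation. Kesten (1993) proved that $a_{0,n}$
has variance $O(n)$ if $t(e)$ has two moments. Given an exponential moment,
Kesten (1993) and Talagrand (1995) obtained tail bounds on the scale $\sqrt n$,
and Alexander (1993) showed that $\E a_{0,n}\le n\mu_F+C\sqrt n\log n$.

Zhang (2010) treated polynomial moments. His main theorem says that if
$F(0)<p_c$ and $\E t(e)^{2m}<\infty$ with $m\ge1$, then for each
$u\in{\bf R}^d$,
\begin{equation}\label{z1}
\E|T({\bf 0},nu)-\E T({\bf 0},nu)|^{2m}\le Cn^m\log^{10m}n .
\end{equation}
His other two theorems assume $F(0)<p_c$ and $1+\eta$ moments for some
$\eta>0$. Fix $\delta>0$, let $D_n(v)$ be the cube with center $v$ whose radius
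is a fixed multiple of $\log^{1+\delta}n$, and let
$T_n=T(D_n({\bf 0}),D_n(nu))$. Then for every $m\ge1$,
\begin{equation}\label{z2}
\Prob\big[|T_n-\E T_n|\ge\sqrt n\log^7n\big]\le Cn^{-m},\qquad
\E|T_n-\E T_n|^{2m}\le Cn^m\log^{7m}n,
\end{equation}
and
\begin{equation}\label{z3}
n\mu_F\le\E a_{0,n}\le n\mu_F+C\sqrt n\log^4n .
\end{equation}

The simplest earlier route to (\ref{z1}) that we know is due to Chatterjee and
Dey (2013, Section 5). It is written for cylinders, and it removes the
logarithm. They extend the Efron--Stein inequality to $L^p$, which reduces the
problem to the moments of the number of edges in an optimal path. They bound
these moments with Kesten's lemma on long self-avoiding paths (Kesten (1986),
Proposition 5.8), which in turn needs the sharpness of the percolation phase
transition. Damron and Kubota (2016) improved the error in (\ref{z3}) to
$C\sqrt{n\log n}$, in all directions and under a weaker moment condition. They
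use the entropy method and, again, Kesten's lemma.

The proof given here needs no bound on the length of an optimal path. As a
result it needs no percolation theory, and the hypothesis $F(0)<p_c$
disappears.

\medskip
{\bf Theorem 1.} {\em If $\E t(e)^p<\infty$ for a real $p\ge2$, there is
$C=C(F,p)$ such that for all $x\in\Z^d$,}
$$\E|T({\bf 0},x)-\E T({\bf 0},x)|^p\le C|x|_1^{p/2}.$$

Taking $p=2m$ gives (\ref{z1}). The next two theorems contain (\ref{z2}) and
(\ref{z3}).

\medskip
{\bf Theorem 2.} {\em Suppose that $\E t(e)<\infty$, and let $p\ge2$ and
$n\ge1$ be integers. Let $U$ and $V$ be finite connected vertex sets, each of
$\ell^\infty$-diameter greater than $6p$, that are joined by a path of at most
$n$ edges. Then, with $C=C(F,d)$,
\begin{equation}\label{box}
\|T(U,V)-\E T(U,V)\|_p\le Cp^{7/2}\sqrt n .
\end{equation}
In particular, for each $m\ge1$ there is $C=C(F,d,u,m)$ such that for all
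large $n$,}
$$\Prob\big[|T_n-\E T_n|\ge C\sqrt n\log^{7/2}n\big]\le n^{-m},\qquad
\E|T_n-\E T_n|^{2m}\le Cn^m .$$

{\bf Theorem 3.} {\em If $\E t(e)<\infty$, there is $C=C(F,d)$ such that for
all $n\ge2$,}
$$n\mu_F\le\E a_{0,n}\le n\mu_F+C\sqrt n\log^{7/2}n .$$

Like Zhang, we condition on the growing ball. From Aldous (2016) we take the
idea of exploiting the fact that the expected time from the ball to the target
can only decrease. He used it to bound the variance on any finite graph with
exponential weights, where the ball is a Markov chain. For general weights, the
partly crossed edges on the boundary of the ball destroy the Markov property.
Our new step, Lemma 2, bounds the central moments in terms of the delay caused
by those edges. A long delay requires a heavy edge, and heavy edges are easy to
count: a path with passage time $T$ has at most $T/a$ edges heavier than $a$.

\medskip
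{\bf Remark 1.} Theorem 1 uses only Lemmas 1--4, whose outside tools are the
inequalities of H\"older and Doob. These lemmas involve no geometry. They give
$\|T-\E T\|_p\le C(F,p)\sqrt{1+\E T}$ for the passage time $T$ between two
vertices of any connected, locally finite graph.

\medskip
{\bf Remark 2.} The moment bound for $T_n$, here and in (\ref{z2}), has to be
read for $n$ large in terms of $m$. The time to leave a fixed cube is at least
the minimum of finitely many weights, and this minimum need not have all
moments.

\section{Preliminaries.}

Fix finite non-empty vertex sets $U$ and $V$, and write $T=T(U,V)$. There is
nothing to prove if $U$ meets $V$ or if $t(e)=0$ almost surely, so we exclude
these cases. Choose $a>0$ and $b\ge1$ with
$$c:=\Prob[a<t(e)\le b]>0 .$$

In proving Theorem 1 and (\ref{box}) we may assume that
$\epsilon\le t(e)\le1/\epsilon$ for some $\epsilon>0$. To see this, let
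$T^\epsilon$ be the passage time for the weights
$\min(\max(t(e),\epsilon),1/\epsilon)$. For small $\epsilon$ these weights have
the same $a,b,c$, and they are at most $1+t(e)$. We have
$T^\epsilon\ge\min(T,1/\epsilon)$, and testing on fixed paths gives
$\limsup_{\epsilon\to0}T^\epsilon\le T$. So $T^\epsilon\to T$, and
$\E T^\epsilon\to\E T$ by dominated convergence. Our constants will depend on
$F$ only through $a,b,c$ and an upper bound for the assumed moment. Hence
Fatou's lemma carries the bounds over to $T$. From now on, then, $T$ is
bounded, balls are finite, and optimal paths exist.

Let $T_e(y)$ be the value of $T$ when $t(e)$ is reset to $y\in[0,\infty]$, and
let $\Delta_e=T_e(\infty)-T_e(0)$. This variable is independent of $t(e)$. A
self-avoiding path uses $e$ once or not at all, so
$T=\min(T_e(0)+t(e),T_e(\infty))$. Thus the gain from making $e$ free is
$$G_e:=T-T_e(0)=\min(t(e),\Delta_e),$$
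and
\begin{equation}\label{use}
\text{if $t(e)<\Delta_e$, then every optimal path uses $e$.}
\end{equation}
For $p\ge2$ put
$$W=\sum_eG_e^p\,I(G_e>b).$$
The following change of one weight is standard; see Damron, Hanson, Janjigian,
Lam and Shen (2020, Section 3).

\medskip
{\bf Lemma 1.} $\E W\le(ac)^{-1}\,\E t(e)^p\;\E T$.

\medskip
{\bf Proof.} By independence,
$$\E W\le\E t(e)^p\sum_e\Prob[\Delta_e>b]
=\frac{\E t(e)^p}{c}\;\E\,\#\{e:\ \Delta_e>b,\ a<t(e)\le b\}.$$
By (\ref{use}), all the edges counted on the right lie on one optimal path.
Each has weight more than $a$, so there are at most $T/a$ of them. $\Box$

\section{Following the growth of the ball.}

Let $0=s_0<s_1<\dots<s_K=T$ be the distinct values of $T(U,v)$ that are at most
$T$, and let $B_k=\{v:T(U,v)\le s_k\}$. Thus $B_0=U$, and $B_K$ is the first of
these balls to meet $V$. The random index $K$ is bounded, and we keep both
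sequences constant after step $K$. Let $\F_k$ be generated by $B_0,\dots,B_k$
and the weights of the edges that touch $B_k$.

For $k<K$, the time $s_{k+1}$ is the minimum of $T(U,v)+t(vw)$ over the edges
$vw$ with $v\in B_k$ and $w\notin B_k$. Since the weights are positive,
$B_{k+1}$ is obtained by adding the minimizing vertices $w$. By induction,
$s_{k+1}$ and $B_{k+1}$ are computed by examining only edges that touch $B_k$.
So they are $\F_k$-measurable, and given $\F_k$ the remaining weights are still
independent with distribution $F$.

For a finite vertex set $A$, let $A^+$ be $A$ together with its neighbors, and
let $h(A)=\E T(A^+,V)$. Put
$$H_k=T(B_k^+,V),\qquad h_k=h(B_k).$$
A path from $A^+$ may be started at its last visit to $A^+$, so $T(A^+,V)$ does
not depend on the edges that touch $A$. Therefore
\begin{equation}\label{h}
\E(H_k\mid\F_k)=h_k,\qquad \E T\ge h_0\ge h_1\ge\dots\ge h_K=0,
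\end{equation}
and $h_0$ is not random. For $k<K$, the first vertex outside $B_k$ on an
optimal path lies in $B_k^+$, and it is not reached before time $s_{k+1}$.
Hence
\begin{equation}\label{exit}
T\ge s_{k+1}+H_k .
\end{equation}

We shall estimate $X=T-h_0$. For $k<K$ and $s_k\le s<s_{k+1}$, define
$$X(s)=s+h_k-h_0,\qquad R(s)=T-s-H_k\ge0,$$
and let $R(s)=0$ for $s\ge T$. One may think of $X(s)$ as a forecast of $X$
made at time $s$. The delay $R(s)$ is the time that would be saved if all the
edges leaving the ball were crossed instantly at time $s$.

\medskip
{\bf Lemma 2.} {\em For $p\ge2$,}
$$\E|X|^p\le p(p-1)\,\E\int_0^TR(s)\,|X(s)|^{p-2}\,ds .$$

{\bf Proof.} With $\psi(y)=p(p-1)|y|^{p-2}$, Taylor's formula reads
$|X|^p=\int_0^X(X-y)\psi(y)\,dy$. Put
$$\alpha_k=s_k+h_k-h_0,\qquad\beta_k=s_{k+1}+h_k-h_0 .$$
We travel from $\alpha_0=0$ to $\alpha_K=X$ by going up from $\alpha_k$ to
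$\beta_k$ and then down to $\alpha_{k+1}$, for each $k<K$. This gives
$$|X|^p=\sum_{k<K}\left(\int_{\alpha_k}^{\beta_k}(X-y)\psi(y)\,dy
-\int_{\alpha_{k+1}}^{\beta_k}(X-y)\psi(y)\,dy\right).$$
The event $\{k<K\}$ and all the limits of integration in the $k$-th term are
$\F_k$-measurable. By (\ref{h}), the expectation of that term is therefore
unchanged if we replace $X$ by
$$X_k:=X-H_k+h_k .$$
Now (\ref{exit}) says that $X_k\ge\beta_k$. So after the replacement the second
integral is non-negative, and we may drop it. In the first integral, substitute
$y=X(s)$ and note that $X_k-X(s)=R(s)$. $\Box$

\medskip
{\bf Lemma 3.} {\em Let $R^*=\sup_sR(s)$. For $p\ge2$,}
$$R^*\le b+W^{1/p},\qquad\int_0^\infty R(s)^{p/2}\,I(R(s)>b)\,ds\le W .$$

{\bf Proof.} Let $s_k\le s<s_{k+1}$ with $k<K$. Choose $w\in B_k^+$ with
$T(w,V)=H_k$, and an edge $e$ that contains $w$ and touches $B_k$. Let $\tau_e$
be the passage time from $U$ to the set of endpoints of $e$. Then $\tau_e\le s$
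and $T_e(0)\le\tau_e+H_k$, so that
$$G_e\ge R(s)+(s-\tau_e).$$
Thus for every $s<T$ there is an edge $e$ with $R(s)\le G_e$ and
$s\in[\tau_e,\tau_e+G_e]$. The first bound follows. The integral is at most
$\sum_eG_e^{p/2+1}I(G_e>b)$, and this is at most $W$ because $p/2+1\le p$ and
$b\ge1$. $\Box$

\medskip
{\bf Lemma 4.} {\em Let $p\ge2$ and $N=1+\E T$. If $\Lambda\ge b$ and
$\E W\le\Lambda^pN$, then}
$$\|T-\E T\|_p\le36\,p^2\Lambda\sqrt N .$$

{\bf Proof.} Write $z=\|X\|_p$ and $\sigma=\Lambda\sqrt N$. Lemma 3 gives
$\|R^*\|_p\le2\sigma$. Split the range of integration at $N$, and note that
$T-N\le X$. By H\"older's inequality and Lemma 3,
$$\int_0^TR(s)\,ds\le bN+N^{1-2/p}W^{2/p}+R^*|X| .$$
Hence
\begin{equation}\label{intR}
\Big\|\int_0^TR(s)\,ds\Big\|_{p/2}\le2\sigma^2+2\sigma z .
\end{equation}

For $k<K$ we have $X_k-R^*\le\alpha_k\le\beta_k\le X_k$. Conditioning on $\F_k$
shows that $|X(s)|\le\E(|X|+R^*\mid\F_k)$ for $s_k\le s<s_{k+1}$. By Doob's
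maximal inequality,
\begin{equation}\label{doob}
\Big\|\sup_{s<T}|X(s)|\Big\|_p\le\frac p{p-1}(z+2\sigma).
\end{equation}

As in Chatterjee and Dey (2013), we finish by bounding $z^p$ in terms of a
lower power of $z$. Since $(p/(p-1))^{p-2}\le3$, Lemma 2, H\"older's
inequality, (\ref{intR}) and (\ref{doob}) give
$$z^p\le6p^2\sigma\,(z+2\sigma)^{p-1}.$$
Either $z\le2p\sigma$, or the right side is at most $18p^2\sigma z^{p-1}$. In
both cases $z\le18p^2\sigma$. Finally, $\|T-\E T\|_p=\|X-\E X\|_p\le2z$. $\Box$

\section{Proofs of Theorems 1 and 2.}

{\bf Proof of Theorem 1.} Take $U=\{{\bf 0}\}$ and $V=\{x\}$ with
$x\ne{\bf 0}$. By Lemma 1, Lemma 4 applies with a constant
$\Lambda=\Lambda(F,p)$. Also $N\le1+|x|_1\E t(e)\le C|x|_1$. $\Box$

\medskip
For Theorem 2 we need a substitute for Lemma 1 that uses only a first moment.
We obtain it by bypassing $e$ along one of $p$ concentric cubes. Bypasses of
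this kind appear in Nakajima (2022), and the gain of moments from disjoint
paths goes back to Cox and Durrett (1981). We also use the inequality of Harris
(1960): if $f$ is a bounded increasing function and $g$ a bounded decreasing
function of finitely many independent real random variables, then
$\E(fg)\le\E f\,\E g$.

\medskip
{\bf Lemma 5.} {\em Under the hypotheses of Theorem 2,
$\E W\le(Cp^{3/2})^p\,\E T$ with $C=C(F,d)$.}

\medskip
{\bf Proof.} Fix an edge $e$ and an endpoint $v$ of $e$. For $1\le j\le p$, let
$$S_j=\{w:|w-v|_\infty=3j\},\qquad L_j=\{w:3j-1\le|w-v|_\infty\le3j+1\}.$$
Let $Y_j$ be the largest, over $w,w'\in S_j$, of the passage times from $w$ to
$w'$ along paths inside $L_j$. Put $Y=\min_jY_j$.

We claim that $\Delta_e\le Y$. If $\Delta_e>0$, an optimal path for $T_e(0)$
consists of a path $\gamma$ from $U$, the edge $e$, and a path $\gamma'$ to
$V$. The connected sets $U\cup\gamma$ and $V\cup\gamma'$ both touch $e$ and
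have diameter greater than $6p$. So both meet $S_j$. Joining them inside $L_j$
gives a path from $U$ to $V$ that avoids $e$ and costs at most $T_e(0)+Y_j$.
This proves the claim.

Let $J$ be the set of edges inside the cube $\{|w-v|_\infty\le3p+1\}$ that have
weight greater than $a$. Let $\Prob'$ and $\E'$ refer to conditioning on $J$
and on all the weights outside $J$. Under $\Prob'$ the weights in the cube are
independent, with means at most $M=a+\E t(e)/c$.

The endpoints of an edge of $S_j$ are joined inside $L_j$ by $2d-2$
edge-disjoint paths of three edges each. By Markov's inequality, all of them
cost more than $y$ with $\Prob'$-probability at most $(3M/y)^{2d-2}$. Now $S_j$
has at most $Cp^{d-1}$ edges, and any two of its vertices are joined by at most
$Cp$ of them. Hence
$$\Prob'[Y_j>Cpy]\le Cp^{d-1}(3M/y)^{2d-2}.$$
Taking $y$ to be a large multiple of $\lambda\sqrt p$, we get
$\Prob'[Y_j>\lambda Cp^{3/2}]\le\lambda^{-2}$ for all $\lambda\ge1$. The layers
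$L_j$ are disjoint, so $\Prob'[Y>\lambda Cp^{3/2}]\le\lambda^{-2p}$. By
integration,
\begin{equation}\label{Y}
\E'Y^p\le2(Cp^{3/2})^p .
\end{equation}

Let ${\cal A}_e$ be the event that every optimal path uses an edge of $J$. It
says that $T$ is less than the passage time with $J$ deleted. So it is
decreasing in the weights on $J$, while $Y$ is increasing. By (\ref{use}),
${\cal A}_e$ occurs whenever $\Delta_e>b$ and $a<t(e)\le b$. We use the
independence of $\Delta_e$ and $t(e)$, then the claim, and then Harris's
inequality under $\Prob'$ together with (\ref{Y}):
\begin{align*}
c\,\E\big(G_e^p\,I(G_e>b)\big)
&\le\E\big(\Delta_e^p\,I(\Delta_e>b,\ a<t(e)\le b)\big)\\
&\le\E\big(Y^pI({\cal A}_e)\big)\le2(Cp^{3/2})^p\,\Prob[{\cal A}_e].
\end{align*}
A fixed optimal path has at most $T/a$ edges of weight greater than $a$, and
each of them lies in the cube of at most $(Cp)^d$ edges $e$. Thus
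$\sum_e\Prob[{\cal A}_e]\le(Cp)^d\,\E T/a$. Since $p^d\le C^p$, the lemma
follows by summing over $e$. $\Box$

\medskip
{\bf Proof of Theorem 2.} Lemmas 4 and 5, with $\Lambda=Cp^{3/2}$ and
$N\le1+n\E t(e)$, give (\ref{box}). The cubes $D_n({\bf 0})$ and $D_n(nu)$ are
joined by a path of at most $Cn$ edges. For large $n$, their diameters exceed
$6p$ both for $p=\lceil2m\rceil$ and for $p=\lceil m\log n\rceil$. The first
choice gives the moment bound. With the second, Markov's inequality shows that
$|T_n-\E T_n|$ is at least three times the bound in (\ref{box}) with
probability at most $3^{-p}\le n^{-m}$. $\Box$

\section{Proof of Theorem 3.}

We use the reflection idea of Alexander (1993) and the doubling of scales in
Zhang (2010). Let $n\ge2$. If $|x|_\infty=n$, then
\begin{equation}\label{refl}
\E a_{0,2n}\le2\,\E T({\bf 0},x).
\end{equation}
Indeed, by symmetry we may assume that the first coordinate of $x$ is $n$. The
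reflection that exchanges ${\bf 0}$ and $2n{\bf e}_1$ then fixes $x$, and
(\ref{refl}) is the triangle inequality.

Let ${\cal P}$ be the set of pairs of vertices $(x,y)$ with $|x|_\infty\le3n$
and $|y-x|_\infty=n$. Follow a path from ${\bf 0}$ to $4n{\bf e}_1$, and cut it
each time it reaches $\ell^\infty$-distance $n$ from the previous cut, starting
at ${\bf 0}$. At least four complete pieces arise, and the endpoints of each of
the first four form a pair in ${\cal P}$. Hence
\begin{equation}\label{four}
a_{0,4n}\ge4\min_{(x,y)\in{\cal P}}T(x,y).
\end{equation}

Put $p=1+\lceil\log n\rceil$, and let $T'(x,y)$ be the passage time between the
cubes of radius $4p$ around $x$ and $y$. Then $T(x,y)-T'(x,y)$ lies between $0$
and the total weight of the two cubes. By (\ref{refl}), for $(x,y)\in{\cal P}$,
$$\E T'(x,y)\ge\tfrac12\E a_{0,2n}-Cp^d .$$
Since $|{\cal P}|\le(Cn)^{2d}$, Theorem 2 gives
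$$\E\max_{(x,y)\in{\cal P}}|T'(x,y)-\E T'(x,y)|
\le|{\cal P}|^{1/p}\,Cp^{7/2}\sqrt n\le C\sqrt n\log^{7/2}n .$$
Insert these two bounds in (\ref{four}), using $T\ge T'$ and $p^d\le C\sqrt n$.
After division by $4n$, the result is
$$\frac{\E a_{0,2n}}{2n}\le\frac{\E a_{0,4n}}{4n}+\frac{C\log^{7/2}n}{\sqrt n}.$$
Apply this to $n,2n,4n,\dots$ and add. Since $\log(2^jn)\le(j+1)\log n$, the
errors sum to at most $Cn^{-1/2}\log^{7/2}n$. By (\ref{mu}),
$$\E a_{0,2n}\le2n\mu_F+C\sqrt n\log^{7/2}n .$$
Odd distances follow from $\E a_{0,2n+1}\le\E a_{0,2n}+\E t(e)$, and the
distances $2$ and $3$ are covered by enlarging $C$. The lower bound is part of
(\ref{mu}). $\Box$

\begin{center}{\bf\large References}\end{center}
\begingroup\parindent0pt\parskip3pt
Aldous, D. J. (2016). Weak concentration for first passage percolation times on
graphs and general increasing set-valued processes. arXiv:1604.06418.

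Alexander, K. S. (1993). A note on some rates of convergence in first-passage
percolation. {\em Ann. Appl. Probab.} {\bf 3} 81--90.

Chatterjee, S. and Dey, P. S. (2013). Central limit theorem for first-passage
percolation time across thin cylinders. {\em Probab. Theory Relat. Fields}
{\bf 156} 613--663.

Cox, J. T. and Durrett, R. (1981). Some limit theorems for percolation
processes with necessary and sufficient conditions. {\em Ann. Probab.} {\bf 9}
583--603.

Damron, M., Hanson, J., Janjigian, C., Lam, W.-K. and Shen, X. (2020).
Estimates for the empirical distribution along a geodesic in first-passage
percolation. arXiv:2010.08072.

Damron, M. and Kubota, N. (2016). Rate of convergence in first-passage
percolation under low moments. {\em Stoch. Proc. Appl.} {\bf 126} 3065--3076.

Harris, T. E. (1960). A lower bound for the critical probability in a certain
percolation process. {\em Proc. Cambridge Philos. Soc.} {\bf 56} 13--20.

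Kesten, H. (1986). Aspects of first passage percolation. {\em Lecture Notes in
Math.} {\bf 1180} 125--264. Springer, Berlin.

Kesten, H. (1993). On the speed of convergence in first-passage percolation.
{\em Ann. Appl. Probab.} {\bf 3} 296--338.

Nakajima, S. (2022). Maximal edge-traversal time in first passage percolation.
{\em Electron. J. Probab.} {\bf 27}.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities
in product spaces. {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 81}
73--205.

Zhang, Y. (2010). On the concentration and the convergence rate with a moment
condition in first passage percolation. {\em Stoch. Proc. Appl.} {\bf 120}
1317--1341. arXiv:0808.3021.
\par\endgroup
\end{document}
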